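\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mcg}{\mathrm{Mod}_g}
\newcommand{\mc}{\mathbf{g}}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\qut}{\mathcal{Q}^1\mathcal{T}_g}
\newcommand{\qum}{\mathcal{Q}^1\mathcal{M}_g}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wS}{\widehat{S}}

\begin{document}

\title[Geometric intersection numbers via the Hodge norm]{Effective mapping class group dynamics via the Hodge norm:\\ Geometric intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arana-Herrera proved that, outside a sparse set of mapping classes, the intersection number of a geodesic current with the image of a closed curve can be read off from a Teichm\"uller geodesic, up to a power saving error term. We give a short proof. Saddle connections lift to closed curves on the orientation double cover, where their crossings are computed by the cup product. The main term comes from the tautological plane and the error term is controlled by the Hodge norm. The conclusion is stronger than the original one: the closed curve may be replaced by any geodesic current, and the sparse set does not depend on it.
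\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mapping class group orbits in Teichm\"uller space were counted asymptotically by Athreya, Bufetov, Eskin, and Mirzakhani \cite{ABEM12}, and with a power saving error term by Arana-Herrera \cite{Ara20}. To transfer such counts to closed curves one has to predict the intersection numbers of the image of a curve under a mapping class from the way this mapping class moves a point of Teichm\"uller space. The main theorem of \cite{Ara21} does this. It is the basis of the effective count of filling closed geodesics in \cite{Ara24}.

The proof in \cite{Ara21} goes through rectangular decompositions, immersed collars and bump functions, and effective equidistribution of straight line flows in Sobolev norms. Its error terms degenerate when a saddle connection is short or almost horizontal, and further counting estimates for thin sectors of Teichm\"uller space are needed to control them. In this paper we replace all of these steps by a computation in a finite dimensional cohomology group. Apart from standard background, our only input is the recurrence theorem of Eskin, Mirzakhani, and Rafi \cite{EMR19}, which the original proof also uses.

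\subsection*{Statement of the main theorem.}
Throughout, $S_g$ is a closed, connected, oriented surface of genus $g\geq 2$. We write $\mcg$ for its mapping class group and $(\T,d_{\mathcal T})$ for its Teichm\"uller space with the Teichm\"uller metric. The spaces of marked and unmarked unit area holomorphic quadratic differentials are $\qut$ and $\qum$, and $\{a_t\}_{t\in\mathbf R}$ is the Teichm\"uller geodesic flow. The vertical and horizontal foliations of $q$ are $\Re(q)$ and $\Im(q)$, so that
\begin{equation}\label{eq:scale}
\Re(a_tq)=e^{t}\,\Re(q),\qquad \Im(a_tq)=e^{-t}\,\Im(q).
\end{equation}
For distinct $X,Z\in\T$ at distance $r$, let $q_s(X,Z)$ be the unit area differential on $X$ for which $q_e(X,Z):=a_rq_s(X,Z)$ lies over $Z$.

Closed curves, always assumed homotopically non-trivial, and measured foliations are viewed as geodesic currents, and $i(\cdot,\cdot)$ is Bonahon's intersection pairing \cite{Bon88}. A point $X\in\T$ is identified with its Liouville current, so $i(\alpha,X)=\ell_\alpha(X)$ is hyperbolic length. As in \cite{Ara21}, a set $M\subseteq\mcg$ is \emph{$(X,Y,C,\kappa)$-sparse} if
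\[
\#\{\mc\in M : d_{\mathcal T}(X,\mc.Y)\leq R\}\leq C e^{(6g-6-\kappa)R}\quad\text{for all } R>0.
\]

\begin{theorem}\label{theo:main}
There is $\kappa=\kappa(g)>0$ such that every compact set $\cK\subseteq\T$ admits a constant $C=C(\cK)>0$ with the following property. For all $X,Y\in\cK$ there is an $(X,Y,C,\kappa)$-sparse set $M=M(X,Y)\subseteq\mcg$, containing the mapping classes that send $Y$ to $X$, such that for all $\mc\in\mcg\setminus M$ and all geodesic currents $\alpha,\beta$,
\begin{equation}\label{eq:main}
\big|\,i(\alpha,\mc.\beta)-i(\alpha,\Re(q_s))\cdot i(\mc.\beta,\Im(q_e))\cdot e^r\,\big|\leq C\cdot i(\alpha,X)\cdot i(\beta,Y)\cdot e^{(1-\kappa)r},
\end{equation}
where $r:=d_{\mathcal T}(X,\mc.Y)$, $q_s:=q_s(X,\mc.Y)$, and $q_e:=q_e(X,\mc.Y)$.
\end{theorem}

Taking $\beta$ to be a closed curve gives the main theorem of \cite{Ara21}, Theorem 1.1 there, together with its refinements, Theorems 9.1 and 9.5. In that paper $M$ depends on $\beta$ unless $\beta$ is simple.

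We deduce Theorem \ref{theo:main} from an estimate along a single Teichm\"uller geodesic. The \emph{principal stratum} consists of the differentials with only simple zeroes. For $K\subseteq\qum$, $q\in\qut$, and $r>0$, let
\[
\tau_K(q,r):=\mathrm{Leb}\{t\in[0,r] : a_tq\in K\},
\]
where a marked differential is said to lie in $K$ if its image in $\qum$ does. Let $\ell_\alpha(q)$ be the length of a flat geodesic representative of $\alpha$ on $q$.

\begin{theorem}\label{theo:geodesic}
For every compact subset $K$ of the principal stratum of $\qum$ there is $\lambda=\lambda(K)\in(0,1)$ with the following property. If $\tau:=\tau_K(q,r)>0$, then all closed curves $\alpha,\beta$ satisfy
\[
\big|\,i(\alpha,\beta)-i(\alpha,\Re(q))\cdot i(\beta,\Im(q))\,\big|\preceq_K \ell_\alpha(q)\cdot\ell_\beta(a_rq)\cdot e^{r-\lambda\tau}.
\]
\end{theorem}

Nothing is assumed about the slopes of $\alpha$ and $\beta$, or about short saddle connections at the endpoints $q$ and $a_rq$. This is why no estimates for thin sectors are needed.

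\subsection*{Applications.}
The two applications in \cite[Theorems 1.3 and 1.4]{Ara21} need an exceptional set that works for all simple closed curves at once. That uniformity is obtained there from Dehn--Thurston coordinates and a Lipschitz estimate. Here it is part of Theorem \ref{theo:main}. Let $d_{\mathrm{Thu}}$ be the Thurston metric, and for a measured foliation $\nu$ let $D_X(\nu):=\sup_\beta i(\beta,\nu)/\ell_\beta(X)$, the supremum being over simple closed curves.

\begin{corollary}\label{cor:app}
In the setting of Theorem \ref{theo:main}, for all $\mc\in\mcg\setminus M$ and all closed curves $\beta$,
\begin{align}
\ell_\beta(\mc.Y)&=i(\beta,\Re(q_s))\cdot\ell_{\Im(q_s)}(\mc.Y)+O_{\cK}\big(\ell_\beta(X)\, e^{(1-\kappa)r}\big),\label{eq:app1}\\
d_{\mathrm{Thu}}(X,\mc.Y)&=r+\log D_X(\Re(q_s))+\log\ell_{\Im(q_e)}(\mc.Y)+O_{\cK}\big(e^{-\kappa r}\big).\label{eq:app2}
\end{align}
\end{corollary}

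\subsection*{Sketch of the proof.}
Up to a negligible error, $i(\alpha,\beta)$ is the sum of the numbers of crossings between the saddle connections of $\alpha$ and those of $\beta$. In the principal stratum, the preimage of a saddle connection in the orientation double cover is a closed curve of constant direction. Two such curves cross with constant sign away from the zeroes, so a cup product counts their crossings. The tautological plane contributes the determinant of the two holonomy vectors to this product, and this gives the main term. On the complement of that plane the Hodge norm grows more slowly than $e^t$ while the geodesic is in $K$, and this gives the error term.

The ingredients have precedents. The comparison between intersection numbers and flat crossings is \cite[Proposition 2.4]{Ara21}. Hooper \cite{Hoo18} estimates geometric intersection numbers one pair of saddle connections at a time, by homological means, for pseudo-Anosov maps of an infinite translation surface. The cycles we attach to saddle connections are those of Masur and Zorich \cite{MZ08}. The principle that the complement of the tautological plane governs deviations goes back to Zorich \cite{Zor99}. The gap for the Hodge norm is due to Forni \cite[\S2]{For02}, and it enters \cite{Ara21} through the work of Athreya and Forni \cite{AF08}. Our contribution is to apply this gap directly to the cycles of saddle connections. We reprove the flat comparison and the gap, since both proofs are short.

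\subsection*{Organization of the paper.}
Intersection numbers are reduced to homology in \S2, and the Hodge norm is estimated in \S3. Theorem \ref{theo:geodesic} is proved in \S4. Theorem \ref{theo:main} and Corollary \ref{cor:app} are proved in \S5.

\subsection*{Notation.}
Both $A\preceq_*B$ and $B\succeq_*A$ mean $A\leq cB$, and $A=O_*(B)$ means $|A|\leq cB$, for a constant $c>0$ depending only on $g$ and the parameters $*$.

\section{Flat geometry of quadratic differentials}

\subsection*{Outline of this section.}
We compare geometric intersection numbers with crossings of saddle connections, and these crossings with algebraic intersection numbers on the double cover.

\subsection*{Flat geodesics.}
Away from its zeroes, a quadratic differential $q$ has coordinates $z=x+iy$ in which $q=dz^2$. The flow $a_t$ replaces them by $e^tx+ie^{-t}y$. We regard all the $a_tq$ as structures on one surface, so they have the same saddle connections. A saddle connection $\gamma$ has a holonomy vector $\pm(x_\gamma,y_\gamma)$, always measured on $q$, and
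\[
\ell_\gamma(a_tq)=\big(e^{2t}x_\gamma^2+e^{-2t}y_\gamma^2\big)^{1/2}.
\]
We use the following standard facts; see \cite{Str84} and \cite{DLR10}. The universal cover of the flat metric is CAT(0). Every closed curve $\alpha$ has a flat geodesic representative which is a concatenation $\alpha_1\cdots\alpha_n$ of saddle connections; for the core of a cylinder, take a boundary curve. Being geodesic means that consecutive pieces make angles at least $\pi$ on both sides, so the same concatenation is geodesic on every $a_tq$. Moreover,
\begin{equation}\label{eq:sums}
\ell_\alpha(a_tq)=\sum_j\ell_{\alpha_j}(a_tq),\qquad i(\alpha,\Re(q))=\sum_j|x_{\alpha_j}|,\qquad i(\alpha,\Im(q))=\sum_j|y_{\alpha_j}|.
\end{equation}

\subsection*{Crossings.}
For saddle connections $\gamma,\sigma$, let $I(\gamma,\sigma)$ be the number of points at which their interiors cross transversally. For closed concatenations of saddle connections $\alpha=\alpha_1\cdots\alpha_n$ and $\beta=\beta_1\cdots\beta_m$, let $I(\alpha,\beta):=\sum_{j,k}I(\alpha_j,\beta_k)$.

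\begin{lemma}\label{lem:perturb}
Let $\alpha,\beta$ be closed concatenations of $n$ and $m$ saddle connections of a holomorphic quadratic differential on any closed Riemann surface. They are homotopic to transverse curves whose crossings are the ones counted by $I(\alpha,\beta)$, with unchanged signs, and at most $nm$ others.
\end{lemma}

\begin{proof}
Remove disjoint discs around the zeroes, so small that they meet the $n+m$ saddle connections only in their initial and final segments. Push the remaining arcs sideways by small generic amounts. Repeated arcs become disjoint, and the transverse crossings persist. Identify each removed disc with a round Euclidean disc and reconnect consecutive arcs by chords. This uses $n$ chords for $\alpha$ and $m$ chords for $\beta$, and two chords cross at most once.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\alpha=\alpha_1\cdots\alpha_n$ and $\beta=\beta_1\cdots\beta_m$ are flat geodesics of $q\in\qut$ representing primitive closed curves, then $I(\alpha,\beta)\leq i(\alpha,\beta)\leq I(\alpha,\beta)+nm$.
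\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lem:perturb}. For the lower bound, recall that $i(\alpha,\beta)$ is the number of $\pi_1(S_g)$-orbits of pairs of lifts $(\widetilde\alpha,\widetilde\beta)$ to the universal cover whose endpoints at infinity are linked. A crossing counted by $I(\alpha,\beta)$ determines an orbit of triples $(\widetilde\alpha,\widetilde\beta,p)$, where the two lifts cross transversally at $p$. In a CAT(0) space, distinct geodesic rays from $p$ neither meet again nor stay a bounded distance apart. Hence the two lifts meet only at $p$ and have four distinct endpoints, which are therefore linked. Since the pair of lifts determines $p$, different crossings give different orbits of pairs.
\end{proof}

\subsection*{The double cover.}
Suppose $q$ is in the principal stratum. Let $\wS\to S_g$ be the double cover on which $q$ becomes the square of a holomorphic $1$-form $\omega=dx+i\,dy$. It is connected, has area $2$, and is branched over \emph{every} zero of $q$. The two lifts of a saddle connection $\gamma$ thus have the same endpoints. Following one lift and returning along the other gives a closed curve $\widehat\gamma$ made of two saddle connections of $\omega$. The deck involution sends $\omega$ to $-\omega$, so both halves of $\widehat\gamma$ point in the same direction. We choose the sign of $(x_\gamma,y_\gamma)$ so that
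\begin{equation}\label{eq:periods}
\int_{\widehat\gamma}dx=2x_\gamma,\qquad\int_{\widehat\gamma}dy=2y_\gamma.
\end{equation}

\begin{lemma}\label{lem:algebraic}
For saddle connections $\gamma,\sigma$ of $q$, the algebraic intersection number $\widehat\gamma\cdot\widehat\sigma$ satisfies
\[
\big|\,|\widehat\gamma\cdot\widehat\sigma|-2I(\gamma,\sigma)\,\big|\leq4.
\]
\end{lemma}

\begin{proof}
Each crossing of $\gamma$ and $\sigma$ has two preimages, so $I(\widehat\gamma,\widehat\sigma)=2I(\gamma,\sigma)$. These crossings all have the same sign, because $\widehat\gamma$ and $\widehat\sigma$ have constant directions. Apply Lemma \ref{lem:perturb} to $\omega^2$ with $n=m=2$.
\end{proof}

\section{The Hodge norm}

\subsection*{Outline of this section.}
We bound the Hodge norms of the cycles $\widehat\gamma$ and prove Forni's gap in the form we need. In this section and the next, $K$ is a compact subset of the principal stratum of $\qum$, and $q$ lies in the principal stratum.

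\subsection*{Cohomology of the double cover.}
Let $H:=H^1(\wS;\mathbf R)$, with the symplectic form $\langle c,c'\rangle:=\int_{\wS}c\wedge c'$. The classes $\xi:=[dx]$ and $\eta:=[dy]$ satisfy $\langle\xi,\eta\rangle=2$ and span the \emph{tautological plane}. Put
\[
H^\perp:=\{c\in H:\langle c,\xi\rangle=\langle c,\eta\rangle=0\}.
\]
Replacing $q$ by $a_tq$ only rescales $\xi$ and $\eta$, so it does not change $H^\perp$. The \emph{dual class} $c_\delta\in H$ of a closed curve $\delta$ on $\wS$ is defined by $\langle c_\delta,c\rangle=\int_\delta c$ for all $c\in H$. By Poincar\'e duality, $|\langle c_\delta,c_{\delta'}\rangle|=|\delta\cdot\delta'|$.

The Hodge norm of $c\in H$ for the complex structure of $a_tq$ is given by
\begin{equation}\label{eq:hodge}
\|c\|_t^2=\min\int_{\wS}\big(e^{-2t}u^2+e^{2t}v^2\big)\,dx\,dy,
\end{equation}
where the minimum is over closed $L^2$ forms $u\,dx+v\,dy$ representing $c$. It is attained by the harmonic representative, which is the real part of a holomorphic $1$-form. Quasiconformal maps preserve the class of closed $L^2$ forms, so this class does not depend on $t$. For the same reason, an $L$-quasiconformal map changes squared Hodge norms by a factor of at most $L$. From \eqref{eq:hodge} and the Cauchy--Schwarz inequality,
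\begin{equation}\label{eq:trivial}
\|c\|_{t+s}\leq e^{|s|}\,\|c\|_t,\qquad|\langle c,c'\rangle|\leq\|c\|_t\,\|c'\|_t,\qquad \|\xi\|_0=\|\eta\|_0=\sqrt2.
\end{equation}

\begin{lemma}\label{lem:local}
There is $\lambda=\lambda(K)\in(0,1)$ such that for all $q\in K$:
\begin{enumerate}
\item $\|c\|_1\leq e^{1-\lambda}\|c\|_0$ for every $c\in H^\perp$;
\item $\|c_\delta\|_0\preceq_K\mathrm{length}(\delta)$ for every piecewise smooth closed curve $\delta$ on $\wS$, with length measured in the flat metric of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $q$. Let $c\in H^\perp$ be non-zero, with harmonic representative $u\,dx+v\,dy$ at time $0$. This form is the real part of the holomorphic form $(u-iv)\,\omega$, so $u-iv$ is a meromorphic function. If $u$ vanished identically, this function would be constant and $c$ would be a non-zero multiple of $\eta$. That is impossible since $\langle\xi,\eta\rangle\neq0$. Therefore
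\[
\|c\|_1^2\leq\int_{\wS}\big(e^{-2}u^2+e^{2}v^2\big)\,dx\,dy<e^2\int_{\wS}\big(u^2+v^2\big)\,dx\,dy=e^2\|c\|_0^2.
\]
The unit sphere of $H^\perp$ is compact, so (1) holds at $q$ for some $\lambda>0$.

For (2), represent a basis of $H$ by smooth closed forms vanishing near the zeroes of $\omega$. These forms are bounded in the flat metric, so their integrals along $\delta$ are at most a constant times $\mathrm{length}(\delta)$ in absolute value. These integrals are the coordinates of $c_\delta$ in a fixed basis of $H$. Hence (2) holds at $q$ with some constant.

Now triangulate $q$ by saddle connections. A nearby differential $q'$ in the stratum is obtained from $q$ by a homeomorphism that is affine on each triangle, with derivative tending to the identity as $q'\to q$. Lift it to the double covers. It changes flat lengths and the norms $\|\cdot\|_0$ and $\|\cdot\|_1$ by factors tending to $1$. The classes $\xi,\eta$ of $q'$ tend to those of $q$, and hence so does $H^\perp$. Thus (1) and (2) hold on a neighborhood of $q$ with slightly worse constants. Both statements are independent of the marking, and finitely many such neighborhoods cover $K$.
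\end{proof}

From now on $\lambda$ is the constant of Lemma \ref{lem:local}.

\begin{proposition}\label{prop:gap}
Let $r>0$ and $\tau:=\tau_K(q,r)$. Then $\|c\|_r\leq e^{1+r-\lambda\tau}\,\|c\|_0$ for every $c\in H^\perp$.
\end{proposition}

\begin{proof}
Consider the closed set $V:=\{t\in[0,r-1]:a_tq\in K\}$, which has measure at least $\tau-1$. Let $t_1$ be its first point and, as long as possible, let $t_{k+1}$ be its first point in $[t_k+1,\infty)$. This gives $N\geq0$ intervals $[t_k,t_k+1]\subseteq[0,r]$ with disjoint interiors. They cover $V$, so $N\geq\tau-1$. Using Lemma \ref{lem:local}(1) on these intervals and \eqref{eq:trivial} on the rest of $[0,r]$ gives $\|c\|_r\leq e^{r-\lambda N}\|c\|_0$.
\end{proof}

\section{A quantitative estimate for geometric intersection numbers}

\subsection*{Outline of this section.}
We prove the analogue of Theorem \ref{theo:geodesic} for two saddle connections and then sum. We use that, by compactness, saddle connections of differentials in $K$ have length $\succeq_K1$.

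\begin{proposition}\label{prop:saddle}
Let $r>0$, suppose $q$ and $a_rq$ lie in $K$, and let $\tau:=\tau_K(q,r)$. For all saddle connections $\gamma,\sigma$ of $q$,
\[
\big|\,I(\gamma,\sigma)-|x_\gamma|\,|y_\sigma|\,\big|\preceq_K\ell_\gamma(q)\cdot\ell_\sigma(a_rq)\cdot e^{r-\lambda\tau}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:periods} and $\langle\xi,\eta\rangle=2$, the class $c:=c_{\widehat\gamma}-y_\gamma\,\xi+x_\gamma\,\eta$ belongs to $H^\perp$, and
\[
\langle c_{\widehat\gamma},c_{\widehat\sigma}\rangle=2x_\gamma y_\sigma-2y_\gamma x_\sigma+\langle c,c_{\widehat\sigma}\rangle.
\]
Lemma \ref{lem:algebraic} therefore gives
\begin{equation}\label{eq:three}
\big|\,I(\gamma,\sigma)-|x_\gamma|\,|y_\sigma|\,\big|\leq 2+|y_\gamma|\,|x_\sigma|+\tfrac12|\langle c,c_{\widehat\sigma}\rangle|.
\end{equation}
The first two terms on the right satisfy the required bound, because
\[
e^{r-\lambda\tau}\geq1,\qquad \ell_\gamma(q)\,\ell_\sigma(a_rq)\succeq_K1,\qquad |y_\gamma|\leq\ell_\gamma(q),\qquad |x_\sigma|\leq\ell_\sigma(a_rq).
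\]
For the third term, Lemma \ref{lem:local}(2) at $q$ and the triangle inequality give $\|c\|_0\preceq_K\ell_\gamma(q)$. The same lemma at $a_rq$ gives $\|c_{\widehat\sigma}\|_r\preceq_K\ell_\sigma(a_rq)$. By \eqref{eq:trivial} and Proposition \ref{prop:gap},
\[
|\langle c,c_{\widehat\sigma}\rangle|\leq\|c\|_r\,\|c_{\widehat\sigma}\|_r\preceq_K e^{r-\lambda\tau}\,\ell_\gamma(q)\,\ell_\sigma(a_rq).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:geodesic}]
By homogeneity we may assume $\alpha$ and $\beta$ are primitive. Suppose first that $q$ and $a_rq$ lie in $K$. Take flat geodesic representatives $\alpha_1\cdots\alpha_n$ and $\beta_1\cdots\beta_m$. Sum Proposition \ref{prop:saddle} over the pairs $(\alpha_j,\beta_k)$ and use \eqref{eq:sums} to get
\[
\big|\,I(\alpha,\beta)-i(\alpha,\Re(q))\cdot i(\beta,\Im(q))\,\big|\preceq_K\ell_\alpha(q)\,\ell_\beta(a_rq)\,e^{r-\lambda\tau}.
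\]
By Lemma \ref{lem:flat}, replacing $I(\alpha,\beta)$ by $i(\alpha,\beta)$ costs at most $nm\preceq_K\ell_\alpha(q)\,\ell_\beta(a_rq)$. This proves the theorem in this case.

In general, let $t_0<t_1$ be the first and last times in $[0,r]$ at which $a_tq\in K$. The segment between them spends time $\tau$ in $K$. By \eqref{eq:scale}, the product $i(\alpha,\Re(q))\cdot i(\beta,\Im(q))$ is unchanged when $q$ is replaced by $a_{t_0}q$. So the first case bounds the error by a constant depending on $K$ times
\[
\ell_\alpha(a_{t_0}q)\cdot\ell_\beta(a_{t_1}q)\cdot e^{t_1-t_0-\lambda\tau}\leq e^{t_0}\ell_\alpha(q)\cdot e^{r-t_1}\ell_\beta(a_rq)\cdot e^{t_1-t_0-\lambda\tau}=\ell_\alpha(q)\,\ell_\beta(a_rq)\,e^{r-\lambda\tau}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection*{Outline of this section.}
We discard the mapping classes whose geodesics spend less than half of their time in a suitable compact set, and apply Theorem \ref{theo:geodesic} to the others.

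\subsection*{Recurrence.}
For a stratum $\mathcal Q\subseteq\qum$, let $h(\mathcal Q)$ be its complex dimension before the area is normalized. There are finitely many strata. The principal one has $h=6g-6$, and all the others have $h\leq6g-7$.

\begin{theorem}[Eskin--Mirzakhani--Rafi {\cite[Theorem 1.7 and Lemma 3.9]{EMR19}}]\label{theo:EMR}
For every stratum $\mathcal Q\subseteq\qum$ and every $\epsilon>0$ there is a compact set $K\subseteq\mathcal Q$ with the following property. Let $\cK\subseteq\T$ be compact, $X,Y\in\cK$, $\theta\in[0,1]$, and $R>0$. Consider the points $Z\in\mcg\cdot Y$ with $0<d_{\mathcal T}(X,Z)\leq R$ such that the Teichm\"uller geodesic from $X$ to $Z$ lies in $\mathcal Q$ and spends at least a fraction $\theta$ of its time outside $K$. Their number is
\[
\preceq_{\cK,\epsilon}e^{(h(\mathcal Q)-\theta+\epsilon)R}.
\]
\end{theorem}

This is the case $j=1$ of the cited theorem. The factors depending on $X$ and $Y$ there are bounded on $\cK$, and small values of $R$ are absorbed in the constant.

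\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $K$ be given by Theorem \ref{theo:EMR} for the principal stratum and $\epsilon=1/4$. Put $\kappa:=\min\{1/4,\lambda(K)/2\}$. Both depend only on $g$. Let $M$ consist of the mapping classes $\mc$ such that either $\mc.Y=X$ or $\tau_K(q_s,r)<r/2$.

To count $M$, apply Theorem \ref{theo:EMR} with $\epsilon=1/4$, taking $\theta=1/2$ in the principal stratum and $\theta=0$ in the other strata. Each point of $\mcg\cdot Y$ is the image of $Y$ under at most $84(g-1)$ mapping classes. Hence
\[
\#\{\mc\in M:d_{\mathcal T}(X,\mc.Y)\leq R\}\preceq_{\cK}1+e^{(6g-6-1/4)R}+e^{(6g-7+1/4)R}\preceq_{\cK}e^{(6g-6-\kappa)R},
\]
so $M$ is sparse as required.

Let $\mc\notin M$, and suppose first that $\alpha$ and $\beta$ are closed curves. Apply Theorem \ref{theo:geodesic} to $q_s$ and the curves $\alpha$ and $\mc.\beta$. Since $\Im(q_s)=e^r\,\Im(q_e)$ and $\tau_K(q_s,r)\geq r/2$, the left side of \eqref{eq:main} is
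\[
\preceq_g\ell_\alpha(q_s)\cdot\ell_{\mc.\beta}(q_e)\cdot e^{(1-\kappa)r}.
\]
The unit area differentials over $\cK$ form a compact set, so their flat metrics are pointwise at most a constant times the corresponding hyperbolic metrics. As $q_s$ lies over $X$ and $\mc^{-1}.q_e$ lies over $Y$,
\[
\ell_\alpha(q_s)\preceq_{\cK}i(\alpha,X),\qquad\ell_{\mc.\beta}(q_e)=\ell_\beta(\mc^{-1}.q_e)\preceq_{\cK}i(\beta,Y).
\]
This proves \eqref{eq:main} for closed curves, with a constant depending only on $\cK$. Both sides of \eqref{eq:main} are continuous in $(\alpha,\beta)$ and homogeneous of degree one in each variable, and weighted closed curves are dense in the space of geodesic currents \cite[Propositions 2 and 3]{Bon88}. Hence \eqref{eq:main} holds for all geodesic currents.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:app}]
Apply \eqref{eq:main} with the curve $\beta$ as the first current and the Liouville current of $Y$ as the second. Since $i(Y,Y)$ is bounded on $\cK$ and $\Im(q_s)=e^r\,\Im(q_e)$, this gives \eqref{eq:app1}.

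By \cite{Thu98}, $\exp d_{\mathrm{Thu}}(X,Z)$ is the supremum of $\ell_\beta(Z)/\ell_\beta(X)$ over simple closed curves $\beta$. Dividing \eqref{eq:app1} by $\ell_\beta(X)$ and taking this supremum gives
\[
\exp d_{\mathrm{Thu}}(X,\mc.Y)=Ae^r+O_{\cK}\big(e^{(1-\kappa)r}\big),\qquad A:=D_X(\Re(q_s))\cdot\ell_{\Im(q_e)}(\mc.Y).
\]
The differentials $q_s$ and $\mc^{-1}.q_e$ lie over $\cK$, so $1\preceq_{\cK}A\preceq_{\cK}1$ by compactness. Taking logarithms proves \eqref{eq:app2} when $r$ exceeds a constant depending on $\cK$. For the remaining $r$, the last display and $d_{\mathrm{Thu}}\geq0$ show that every term of \eqref{eq:app2} is bounded in terms of $\cK$.
\end{proof}

\begin{thebibliography}{ABEM12}

\bibitem[Ara20]{Ara20} F.~Arana-Herrera, \emph{Effective mapping class group dynamics I: Counting lattice points in Teichm\"uller space}, arXiv:2010.03123.

\bibitem[Ara21]{Ara21} F.~Arana-Herrera, \emph{Effective mapping class group dynamics II: Geometric intersection numbers}, arXiv:2104.01694.

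\bibitem[Ara24]{Ara24} F.~Arana-Herrera, \emph{Effective mapping class group dynamics III: Counting filling closed curves on surfaces}, Camb. J. Math. \textbf{12} (2024), 563--622.

\bibitem[ABEM12]{ABEM12} J.~Athreya, A.~Bufetov, A.~Eskin, and M.~Mirzakhani, \emph{Lattice point asymptotics and volume growth on Teichm\"uller space}, Duke Math. J. \textbf{161} (2012), 1055--1111.

\bibitem[AF08]{AF08} J.~Athreya and G.~Forni, \emph{Deviation of ergodic averages for rational polygonal billiards}, Duke Math. J. \textbf{144} (2008), 285--319.

\bibitem[Bon88]{Bon88} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[DLR10]{DLR10} M.~Duchin, C.~Leininger, and K.~Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. \textbf{182} (2010), 231--277.

\bibitem[EMR19]{EMR19} A.~Eskin, M.~Mirzakhani, and K.~Rafi, \emph{Counting closed geodesics in strata}, Invent. Math. \textbf{215} (2019), 535--607.

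\bibitem[For02]{For02} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. (2) \textbf{155} (2002), 1--103.

\bibitem[Hoo18]{Hoo18} W.~P.~Hooper, \emph{An infinite surface with the lattice property II: Dynamics of pseudo-Anosovs}, arXiv:1803.01741.

\bibitem[MZ08]{MZ08} H.~Masur and A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. \textbf{18} (2008), 919--987.

\bibitem[Str84]{Str84} K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

\bibitem[Thu98]{Thu98} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Zor99]{Zor99} A.~Zorich, \emph{How do the leaves of a closed $1$-form wind around a surface?}, in: Pseudoperiodic topology, Amer. Math. Soc. Transl. Ser. 2, vol.~197, 1999, 135--178.

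\end{thebibliography}

\end{document}
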